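# A short proof of the classification of six-dimensional complex solvmanifolds with trivial canonical bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolcachier classified the Lie algebras of six-dimensional complex solvmanifolds with holomorphically trivial canonical bundle. His proof uses the tables of solvable Lie algebras, several earlier classifications of complex structures, and computer algebra. We derive the list directly, with none of these. The key observation is that a complex structure with closed Koszul form remains one after any inner automorphism of the complexified Lie algebra. Conjugacy of Cartan subalgebras then reduces the problem to linear algebra on $\mathbb C^2$.

## 1. Introduction

A *complex solvmanifold* is a compact quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice, with a complex structure induced by a complex structure $J$ on the Lie algebra $\mathfrak g$. The existence of a lattice forces $\mathfrak g$ to be unimodular [Mi, Lemma 6.2]. For unimodular $\mathfrak g$, the *Koszul form* of $J$ is
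$$\psi(y)=\operatorname{tr}(J\operatorname{ad}y).$$
It is closed exactly when it vanishes on $[\mathfrak g,\mathfrak g]$.

**Theorem A.** *A six-dimensional unimodular solvable non-nilpotent real Lie algebra admits a complex structure with closed Koszul form if and only if it is isomorphic to one of the algebras 1–26 below.*

*Consequently, if a six-dimensional complex solvmanifold $\Gamma\backslash G$ has holomorphically trivial canonical bundle and $G$ is not nilpotent, then $\mathfrak g$ is one of these algebras.*

### The list

**Algebras 1–18** have underlying space $\mathbb Rx\oplus\mathbb Rz\oplus\mathbb C^2$ and brackets
$$[x,z]=0,\qquad [x,u]=Au,\qquad [z,u]=Bu,\qquad [u,v]=\omega(u,v)z\qquad(u,v\in\mathbb C^2).$$
Let $\xi,\zeta$ be dual to $x,z$, and let $u_1,u_2$ be the coordinates on $\mathbb C^2$. The structure equations are
$$d\xi=0,\qquad d\zeta=-\omega,\qquad du=Au\wedge\xi+Bu\wedge\zeta .$$
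We write
$$E(u_1,u_2)=(0,u_1),\qquad \omega_j(u,v)=\operatorname{Im}(\bar u_jv_j)\ \ (j=1,2),\qquad \omega_0(u,v)=\operatorname{Re}(\bar u_1v_2-\bar v_1u_2).$$

The last two columns of each table only translate into the notation of [T]. Substituting the last column gives the structure equations printed there. Here $f_{jk}=e^j+ie^k$.

| No. | $A$ | $B$ | $\omega$ | Parameters | Name | $u_1,\,u_2,\,\xi,\,\zeta$ |
|---|---|---|---|---|---|---|
| 1 | $\operatorname{diag}(1,-1)$ | $0$ | $0$ | | $\mathfrak s_{5,9}^{1,-1,-1}\times\mathbb R$ | $f_{21},f_{43},e^5,e^6$ |
| 2 | $\operatorname{diag}(\alpha,-\alpha+i)$ | $0$ | $0$ | $\alpha>0$ | $\mathfrak s_{5,11}^{\alpha,\alpha,-\alpha}\times\mathbb R$ | as in 1 |
| 3 | $\operatorname{diag}(\alpha+i,-\alpha+i\gamma)$ | $0$ | $0$ | $\alpha\ge0,\ 0<\gamma\le1$ | $\mathfrak s_{5,13}^{\alpha,-\alpha,\gamma}\times\mathbb R$ | as in 1 |
| 4 | $\operatorname{diag}(i,0)$ | $\operatorname{diag}(1,-1)$ | $0$ | | $\mathfrak s_{6,217}^{0,0,-1,-1}$ | $f_{12},f_{34},e^5,e^6$ |
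| 5 | $\operatorname{diag}(i,i\beta)$ | $\operatorname{diag}(1,-1)$ | $0$ | $0<\beta\le1$ | $\mathfrak s_{6,226}^{0,\beta,-1}$ | as in 1 |
| 6 | $\operatorname{diag}(i,0)$ | $\operatorname{diag}(0,i)$ | $0$ | | $\mathfrak s_{3,3}^0\times\mathfrak s_{3,3}^0$ | $f_{21},f_{54},e^3,e^6$ |
| 7 | $\operatorname{diag}(i-\beta,\beta)$ | $\operatorname{diag}(\gamma,i-\gamma)$ | $0$ | $0\le\beta\le\gamma,\ \gamma>0$ | $\mathfrak s_{6,228}^{-\beta,\beta,\gamma,-\gamma}$ | as in 1 |
| 8 | $\operatorname{diag}(i,i\beta)$ | $0$ | $\omega_1$ | $\beta>0$ | $\mathfrak s_{6,52}^{0,\beta}$ | $f_{23},f_{45},-e^6,e^1$ |
| 9 | $\operatorname{diag}(i,i\alpha)$ | $0$ | $\omega_1+\omega_2$ | $0<\lvert\alpha\rvert\le1$ | $\mathfrak s_{6,166}^{\alpha}$ | $f_{24},f_{35},e^6,e^1$ |
| 10 | $\operatorname{diag}(1,-1)$ | $0$ | $\omega_0$ | | $\mathfrak s_{6,162}^{1}$ | $f_{23},f_{45},e^6,e^1$ |
| 11 | $\operatorname{diag}(\alpha+i,-\alpha+i)$ | $0$ | $\omega_0$ | $\alpha>0$ | $\mathfrak s_{6,165}^{\alpha}$ | as in 10 |
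| 12 | $i+E$ | $0$ | $0$ | | $\mathfrak s_{5,8}^0\times\mathbb R$ | $f_{43},f_{21},e^5,e^6$ |
| 13 | $i+E$ | $0$ | $\omega_1$ | | $\mathfrak s_{6,44}$ | $f_{23},-f_{45},-e^6,e^1$ |
| 14 | $i+E$ | $0$ | $\omega_0$ | | $\mathfrak s_{6,167}$ | as in 10 |
| 15 | $i$ | $E$ | $0$ | | $\mathfrak s_{6,145}^0$ | $f_{43},f_{21},e^6,-e^5$ |
| 16 | $i$ | $E$ | $\omega_1$ | | $\mathfrak s_{6,154}^0$ | $f_{45},f_{21},-e^6,e^3$ |
| 17 | $i+iE$ | $E$ | $0$ | | $\mathfrak s_{6,147}^0$ | $f_{43},\,-2f_{21}-\frac12\bar u_1,\,e^6,\,2e^5$ |
| 18 | $i+iE$ | $E$ | $\omega_1$ | | $\mathfrak s_{6,152}$ | $\sqrt2f_{45},\,2\sqrt2f_{21}-\frac12\bar u_1,\,-e^6,\,2e^3$ |

**Algebras 19–25** have a basis $x,a,b,c,v,v'$ with $[x,v]=v'$, $[x,v']=-v$ and the further nonzero brackets below. The Heisenberg algebra is denoted $\mathfrak h_3$.

| No. | Further brackets | Name | $x,a,b,c,v,v'$ |
|---|---|---|---|
| 19 | none | $\mathfrak s_{3,3}^0\times\mathbb R^3$ | $e_3,e_4,e_5,e_6,e_2,e_1$ |
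| 20 | $[v,v']=c$ | $\mathfrak s_{4,7}\times\mathbb R^2$ | $-e_4,e_5,e_6,e_1,e_2,e_3$ |
| 21 | $[a,b]=c$ | $\mathfrak s_{3,3}^0\times\mathfrak h_3$ | $e_3,e_5,e_6,e_4,e_2,e_1$ |
| 22 | $[a,b]=[v,v']=c$ | $\mathfrak s_{6,159}$ | $e_6,e_2,e_4,e_1,e_3,e_5$ |
| 23 | $[x,b]=c$ | $\mathfrak s_{5,4}^0\times\mathbb R$ | $e_5,e_6,e_2,e_1,e_4,e_3$ |
| 24 | $[x,b]=[v,v']=c$ | $\mathfrak s_{5,16}\times\mathbb R$ | $-e_5,e_6,-e_4,e_1,e_2,e_3$ |
| 25 | $[x,b]=c,\ [v,v']=a$ | $\mathfrak s_{6,25}$ | $-e_6,e_1,-e_4,e_5,e_2,e_3$ |

**Algebra 26** is $\mathfrak s_{3,1}^{-1}\times\mathfrak s_{3,3}^0$, with brackets
$$[e_3,e_1]=e_1,\quad [e_3,e_2]=-e_2,\quad [e_6,e_5]=e_4,\quad [e_6,e_4]=-e_5.$$

### Previous work

Fino, Otal and Ugarte [FOU] treated invariant trivializing sections, which correspond to $\psi=0$. By a computer-assisted search through classification tables they found algebras $\mathfrak g_1,\dots,\mathfrak g_9$. Andrada and Tolcachier [AT] showed that non-invariant sections occur, and that triviality of the canonical bundle implies $d\psi=0$.

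Tolcachier found a missing algebra $\mathfrak g_{10}$ and proved Theorem A [T, Theorems 3.4 and 4.4]. He proved its first assertion under the more restrictive hypothesis of *strong* unimodularity. His is the only proof I know of. It starts from the tables of Šnobl and Winternitz [SW], and uses [FOU] and the classifications of complex structures by Sroka [Sr] and by Fino and Paradiso [FP]. It then analyses the quadratic equations for a general $6\times6$ matrix $J$ on dozens of algebras, mostly in separate Maple files.

### What is new

The list is Tolcachier's. The new contribution is the proof in Sections 2–5, which also weakens strong unimodularity to unimodularity. Its only Lie-algebraic inputs are Lie's theorem and textbook facts on Cartan subalgebras. It does not require knowing which algebras admit complex structures, so the auxiliary result [T, Theorem 3.1] is neither used nor reproved.

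Section 6 is not needed for Theorem A. It recovers the corrected Fino–Otal–Ugarte list, constructs lattices, and settles four of the six cases left open in [T, Remark 4.7].

## 2. Moving the complex structure

A complex structure $J$ is equivalent to its $i$-eigenspace $\mathfrak q$, a subalgebra with $\mathfrak g_{\mathbb C}=\mathfrak q\oplus\bar{\mathfrak q}$. We use two elementary facts repeatedly.

* **(R1)** A real linear form that vanishes on $\mathfrak q$ is zero.
* **(R2)** Let $U\subset\mathfrak g$ be $J$-invariant. A real operator on $U$ that preserves $\mathfrak q\cap U_{\mathbb C}$ commutes with $J$. Its kernel and image are then $J$-invariant, so it cannot have rank one.

We apply (R2) to the spectral projections and the semisimple and nilpotent parts of $\operatorname{ad}X$, for $X\in\mathfrak q$. These are polynomials in $\operatorname{ad}X$, so they preserve $\mathfrak q$.

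Let $P=\frac12(1-iJ)$ be the projection onto $\mathfrak q$ along $\bar{\mathfrak q}$. For unimodular $\mathfrak g$,
$$\psi(Y)=2i\operatorname{tr}(P\operatorname{ad}Y)\quad(Y\in\mathfrak g_{\mathbb C}),\qquad\text{so}\qquad \psi(Y)=2i\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak q})\quad(Y\in\mathfrak q).\tag{1}$$
Let $G_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$.

**Lemma 1.** *Suppose $\mathfrak g$ is unimodular and $\psi$ is closed. For every $g\in G_{\mathbb C}$, the subalgebra $\operatorname{Ad}(g)\mathfrak q$ defines a complex structure on $\mathfrak g$ with the same Koszul form.*

*Proof.* Since $\psi$ is closed, $\psi/2i$ is the differential of a holomorphic character $\chi:G_{\mathbb C}\to\mathbb C^*$. Put
$$F(g)=\det\big(P\operatorname{Ad}(g)|_{\mathfrak q}\big).$$
Every $g$ near the identity has the form $\exp Y'\exp Y$ with $Y'\in\bar{\mathfrak q}$ and $Y\in\mathfrak q$. Then $F(g)$ is the determinant of $e^{\operatorname{ad}Y'}$ on $\mathfrak g_{\mathbb C}/\bar{\mathfrak q}$ times the determinant of $e^{\operatorname{ad}Y}$ on $\mathfrak q$. By (1),
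$$F(g)=e^{\psi(Y')/2i}\,e^{\psi(Y)/2i}=\chi(g).$$
Both functions are holomorphic, so $F=\chi$ everywhere. Thus $F$ never vanishes, which means that $\operatorname{Ad}(g)\mathfrak q\cap\bar{\mathfrak q}=0$ for all $g$. Applying this to $\bar g^{-1}g$ shows that $\operatorname{Ad}(g)\mathfrak q$ is complementary to its conjugate.

Let $\psi'$ be the new Koszul form. For $Y\in\mathfrak q$, formula (1) and the $\operatorname{Ad}$-invariance of the closed form $\psi$ give
$$\psi'(\operatorname{Ad}(g)Y)=\psi(Y)=\psi(\operatorname{Ad}(g)Y).$$
By (R1), $\psi'=\psi$. ∎

Studying $J$ through $G_{\mathbb C}$ goes back to Snow [Sn]. For nilpotent groups, a related global factorization of $G_{\mathbb C}$ is used in [HRSTW].

The next lemma is well known [Sa]. We include a proof.

**Lemma 2.** *A four-dimensional nilpotent Lie algebra $\mathfrak k$ with a complex structure is either abelian, or is $\mathfrak h_3\times\mathbb R$ with $J$-invariant centre.*

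*Proof.* Let $z\ne0$ be central and put $\mathfrak z=\langle z,Jz\rangle$. The operator $\operatorname{ad}Jz=i\operatorname{ad}(z-iJz)$ commutes with $J$ by (R2). It kills $\mathfrak z$ and is nilpotent on the complex line $\mathfrak k/\mathfrak z$, so its image is $0$ or $\mathfrak z$. In the second case $[Jz,y]=Jz$ for some $y$, contradicting nilpotency. So $\mathfrak z$ is central. The two-dimensional nilpotent algebra $\mathfrak k/\mathfrak z$ is abelian, and the claim follows. ∎

### Weights

Until the end of Section 4, $\mathfrak g$ is six-dimensional, unimodular, solvable and not nilpotent, and $\psi$ is closed. Let $\mathfrak n$ be its nilradical. We recall the following standard facts; see [B, Ch. VII] for Cartan subalgebras.

By Lie's theorem, the adjoint representation on $\mathfrak g_{\mathbb C}$ can be triangularized. Its diagonal entries are linear forms, the *weights*. They are permuted by conjugation, their common kernel is $\mathfrak n_{\mathbb C}$, and by unimodularity they sum to zero.

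Fix a Cartan subalgebra $\mathfrak c\subset\mathfrak g$. It is nilpotent, and
$$\mathfrak g=\mathfrak c\oplus V,\qquad V\subset[\mathfrak g,\mathfrak g]\subset\mathfrak n.$$
Here $\mathfrak c_{\mathbb C}$ is the generalized weight space of $\mathfrak c$ for the weight $0$, and $V_{\mathbb C}$ is the sum of the others.

An element of $\mathfrak g_{\mathbb C}$ is *regular* if no nonzero weight vanishes on it. Every regular element lies in a Cartan subalgebra of $\mathfrak g_{\mathbb C}$, and all of these are conjugate under $G_{\mathbb C}$.

**Lemma 3.** *Suppose no nonzero weight vanishes on $\mathfrak q$. After changing $J$ without changing $\psi$, there is a regular element $X\in\mathfrak q\cap\mathfrak c_{\mathbb C}$, and both $\mathfrak c$ and $V$ are $J$-invariant.*

*Proof.* A generic $X\in\mathfrak q$ is regular. Conjugate it into $\mathfrak c_{\mathbb C}$ and apply Lemma 1. The spectral projection of $\operatorname{ad}X$ for the eigenvalue $0$ is now the real projection onto $\mathfrak c$ along $V$. Apply (R2). ∎

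The weights span a space of dimension $r=\dim\mathfrak g/\mathfrak n\geq1$. There are $\dim V$ nonzero weights, counted with multiplicity, and they sum to zero. Hence
$$r+1\le\dim V\le\dim\mathfrak n=6-r,$$
so $r=1$ or $r=2$.

## 3. The case $r=2$

**The nilradical is $J$-invariant.** If a nonzero weight $\lambda$ vanishes on $\mathfrak q$, then $\bar\lambda$ vanishes on $\bar{\mathfrak q}$. So $\ker\lambda\cap\ker\bar\lambda$ is $J$-invariant of codimension two, and it equals $\mathfrak n_{\mathbb C}$. Otherwise apply Lemma 3. Then $\dim V$ is even and at least $3$, so $\mathfrak n=V$ is $J$-invariant.

Fix $X\in\mathfrak q\setminus\mathfrak n_{\mathbb C}$. Since $X$ and $\bar X$ span $\mathfrak g_{\mathbb C}/\mathfrak n_{\mathbb C}$,
$$\text{a real linear form on }\mathfrak g/\mathfrak n\text{ is determined by its value at }X.\tag{2}$$

**The nilradical is abelian.** Otherwise, by Lemma 2, $\mathfrak n\cong\mathfrak h_3\times\mathbb R$ with $J$-invariant centre $\mathfrak z$. Let $\lambda$ be the real weight on $[\mathfrak n,\mathfrak n]$. The two weights on $\mathfrak n/\mathfrak z$ sum to $\lambda$, so the other weight on $\mathfrak z$ is $-2\lambda$. Since $r=2$, we have $\lambda\ne0$.

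Now $\mathfrak g$ acts on $\mathfrak z$ by commuting operators, so $\mathfrak z$ is the sum of two real weight lines. By (2), these are the only eigenlines of $\operatorname{ad}X$ in $\mathfrak z_{\mathbb C}$. But $\mathfrak q\cap\mathfrak z_{\mathbb C}$ is a non-real eigenline, a contradiction.

Therefore $\mathfrak g$ acts on $\mathfrak n$ by commuting operators. Put $Z=\operatorname{ad}X|_{\mathfrak n_{\mathbb C}}$.

**(a) Some real weight has odd multiplicity on $\mathfrak n$.** Then there are two such weights $\lambda\neq\lambda'$. Both have multiplicity one, since multiplicities $1$ and $3$ would give $r\le1$.

If $\lambda(X)$ were a simple eigenvalue of $Z$, its spectral projection would be real of rank one, contradicting (R2). So $\lambda(X)=\eta(X)$ for another weight $\eta$ on $\mathfrak n$, which is non-real by (2). The weights on $\mathfrak n$ are thus $\lambda,\lambda',\eta,\bar\eta$. The same argument applied to $\lambda'$ gives $\lambda'(X)=\bar\eta(X)$.

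Now $\operatorname{tr}Z=0$ and (2) give $\lambda'=-\lambda$, and hence $\bar\eta=-\eta$. The weights are $\pm\lambda,\pm i\mu$, with $\lambda,\mu$ real and independent. So $V=\mathfrak n$, the algebra $\mathfrak c$ is two-dimensional and abelian, and $\mathfrak g$ is **algebra 26**.

**(b) Every real weight has even multiplicity on $\mathfrak n$.** The weights on $\mathfrak n$ are then
$$\rho\pm i\mu,\qquad-\rho\pm i\nu,$$
where the real forms $\rho,\mu,\nu$ span a plane. It follows that no weight on $\mathfrak n$ is zero, that the two pairs are disjoint, and that at most one of $\mu,\nu$ vanishes. Again $V=\mathfrak n$ and $\mathfrak c$ is abelian.

The action on $\mathfrak n$ is semisimple. This is clear if the weights are distinct. Otherwise exactly one weight is repeated, and its generalized weight space is a real plane. Commuting nilpotent operators on a plane are proportional. So the nilpotent part of $\operatorname{ad}y|_{\mathfrak n}$ is $\ell(y)K$, for a real form $\ell$ on $\mathfrak g/\mathfrak n$ and a real operator $K$ of rank one. By (R2), $\ell(X)=0$, and by (2), $\ell=0$.

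Thus $\mathfrak g=\mathfrak c\ltimes\mathbb C^2$, with action $\operatorname{diag}(\rho+i\mu,-\rho+i\nu)$. Conjugating a coordinate changes the sign of $\mu$ or $\nu$. Swapping the coordinates exchanges $\mu$ and $\nu$ and changes the sign of $\rho$.

* If $\mu,\nu$ are dependent, arrange $\nu=\beta\mu$ with $0\le\beta\le1$, and take $(\xi,\zeta)=(\mu,\rho)$. This gives **4 and 5**.
* If they are independent, arrange $\rho=-\beta\mu+\gamma\nu$ with $0\le\beta\le\gamma$, and take $(\xi,\zeta)=(\mu,\nu)$. This gives **6 and 7**.

## 4. The case $r=1$

Write $\mathfrak n=\ker\xi$ with $\xi$ real. Every weight is a complex multiple of $\xi$, so Lemma 3 applies by (R1). In particular $\dim V$ is $2$ or $4$.

Let $S$ be the real semisimple derivation that acts by $s$ on the generalized weight space of weight $s\xi$. For $y\in\mathfrak c_{\mathbb C}$, the semisimple part of $\operatorname{ad}y$ is $\xi(y)S$. Taking $y=X$ and using (R2), we obtain
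$$SJ=JS.$$
We may rescale $S$ by any nonzero real number, by rescaling $\xi$.

### 4.1. $\dim V=2$

On the complex line $V$, the operator $S$ has real trace zero, so we may assume $S|_V=J$. A nilpotent operator on $V$ commuting with $J$ is zero. Hence $y\in\mathfrak c$ acts on $V$ as $\xi(y)J$.

Choose $0\ne v\in V$, and put $v'=Jv$ and $w=[v,v']$. Both $S$ and $\operatorname{ad}\mathfrak c$ are traceless on $V$, so they kill $w$. Thus $w$ is a central element of $\mathfrak c$, and $\xi(w)=0$.

By Lemma 2, $\mathfrak c$ is $\mathbb R^4$ or $\mathfrak h_3\times\mathbb R$. So it has a basis $x,a,b,c$, with $\xi(x)=1$ and $a,b,c\in\ker\xi$, of one of the following kinds.

* If $\mathfrak c$ is abelian, take $w\in\{0,c\}$. This gives **19 and 20**.
* If $\mathfrak c$ is nonabelian and $\xi$ is nonzero on its centre, take $x$ central in $\mathfrak c$, $[a,b]=c$ and $w\in\{0,c\}$. This gives **21 and 22**.
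* If $\xi$ vanishes on the centre of $\mathfrak c$, take that centre to be $\langle a,c\rangle$, with $[x,b]=c$ and $w\in\{0,c,a\}$. This gives **23–25**.

### 4.2. $\dim V=4$

Now $\mathfrak c=\langle x,z\rangle$ is abelian, with $\xi(x)=1$ and $\xi(z)=0$. On the complex space $(V,J)$, the operator $S$ has two nonzero eigenvalues
$$\rho+i\mu,\qquad-\rho+i\nu\qquad(\rho,\mu,\nu\in\mathbb R).$$
On $V_{\mathbb C}$ it has these and their conjugates.

We claim that $[V,V]\subset\mathbb Rz$. Eigenvalues of $S$ add under brackets. A sum of two eigenvalues on $V_{\mathbb C}$ is again one of them only if $\rho=0$ and, after rescaling, they are $\pm i,\pm2i$. In that case let $u,w$ be eigenvectors for $i,2i$. The only possible brackets with values in $V_{\mathbb C}$ are $[w,\bar u]=ku$ and its conjugate. They give $[w,[\bar w,u]]=|k|^2u$, so $k=0$ because $\mathfrak n$ is nilpotent. Hence $[V,V]\subset\mathfrak c\cap\mathfrak n=\mathbb Rz$, as claimed.

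We may therefore write
$$[u,v]=\omega(u,v)z,\qquad A=\operatorname{ad}x|_V=S+N,\qquad B=\operatorname{ad}z|_V.$$
Here $S,N,B$ commute, and $N,B$ are nilpotent. The derivations $\operatorname{ad}x$ and $S$ kill $z$, so $e^{tS}$ and $e^{tN}$ preserve $\omega$.

A real $(1,1)$-form $\omega$ on $\mathbb C^2$ is determined by the Hermitian form
$$H(u)=\omega(u,iu)=p|u_1|^2+\operatorname{Re}(s\bar u_1u_2)+p'|u_2|^2\qquad(p,p'\in\mathbb R,\ s\in\mathbb C).$$
The forms $\omega_1,\omega_2,\omega_0$ correspond to $(p,s,p')=(1,0,0),(0,0,1),(0,2i,0)$.

**(a) $N=B=0$.** Identify $(V,J)$ with $\mathbb C^2$ so that $A=\operatorname{diag}(\rho+i\mu,-\rho+i\nu)$. The form $\omega$ has type $(1,1)$, because brackets of elements of $\mathfrak q\cap V_{\mathbb C}$ lie in $\mathfrak q\cap\mathbb Cz=0$.

* Suppose $\omega=0$. Conjugating coordinates, swapping them and rescaling $x$ gives **1, 2 or 3**, according as none, one or both of $\mu,\nu$ are nonzero.
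* Suppose $\omega\ne0$ and $\rho=0$. Either $A$ is scalar or its eigenlines are $H$-orthogonal, so we may take $s=0$. Rescaling, swapping and conjugating coordinates gives $\omega=\omega_1$ or $\omega_1+\omega_2$. In the first case we can also arrange $\mu\nu>0$, and in the second $|\nu|\le|\mu|$. Rescaling $x$ gives **8 and 9**.
* Suppose $\omega\ne0$ and $\rho\ne0$. Invariance of $H$ forces $p=p'=0$ and $\mu=\nu$. Rescaling $x$ and swapping coordinates gives the matrix $A$ of **10 or 11**. Multiplying $u_2$ by a complex constant then gives $\omega=\omega_0$.

**(b) $(N,B)\ne(0,0)$.** Normalize $X=x+\kappa z$. Here $\kappa\notin\mathbb R$, since $X$ is not real. The nilpotent part of $\operatorname{ad}X$ on $V_{\mathbb C}$ is $N+\kappa B$.

If $S$ has a real eigenvalue on $V$, its eigenspace is a $J$-invariant plane. On that plane $N$ and $B$ are real multiples of a single rank-one operator, so both vanish there by (R2). They also vanish on every one-dimensional eigenspace of $S$ in $V_{\mathbb C}$. Hence $S$ has a repeated non-real eigenvalue on $V_{\mathbb C}$. This means $\rho=0$ and $\mu=\pm\nu$, so after rescaling $S^2=-1$ on $V$.

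We now forget $J$ and identify $V$ with $\mathbb C^2$ so that $S=i$. Then $N$ and $B$ are complex-linear, and $\omega$ has type $(1,1)$.

*Suppose $B=0$.* Choose coordinates with $N=E$. Invariance of $H$ under $u_2\mapsto u_2+tu_1$, for $t\in\mathbb R$, gives $p'=0$ and $\operatorname{Re}s=0$. If $s\ne0$, a substitution $u_2\mapsto u_2+iku_1$ with $k$ real makes $p=0$ and does not change $A$. Rescaling $z$ gives $\omega\in\{0,\omega_1,\omega_0\}$. These are **12–14**.

*Suppose $B\ne0$.* Choose coordinates with $B=E$. Then $N$ is a complex multiple of $E$. Adding a real multiple of $z$ to $x$ makes $N=itE$ with $t\in\mathbb R$. For $w\in\ker B$, the Jacobi identity for $u,iu,w$ reads
$$\omega(iu,w)\,Bu+\omega(w,u)\,iBu=0.$$
So $\omega(w,u)=0$ whenever $Bu\ne0$, and hence for all $u$. Thus $\omega=p\,\omega_1$.

Two changes of basis preserve this normal form.

* For nonzero real $k,m$, replace $z$ by $kz$ and $(u_1,u_2)$ by $(mu_1,mu_2/k)$. This sends $(t,p)$ to $\big(t/k,\ p/(km^2)\big)$.
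* Replace $x$ by $-x$ and conjugate both coordinates. This sends $(t,p)$ to $(t,-p)$.

We may therefore take $t,p\in\{0,1\}$. These are **15–18**.

This proves the "only if" assertion of Theorem A.

## 5. End of the proof of Theorem A

### Existence of the complex structures

On **1–18**, let $Jx=z$, and let $J$ be multiplication by $i$ on $\mathbb C^2$. Then $\mathfrak q$ is a subalgebra, because $A,B$ are complex-linear and $\omega$ has type $(1,1)$. For $u\in\mathbb C^2$, the operator $J\operatorname{ad}u$ maps each of $\langle x,z\rangle$ and $\mathbb C^2$ into the other, so it is traceless. Hence
$$\psi=-2(\operatorname{Im}\operatorname{tr}_{\mathbb C}A)\,\xi-2(\operatorname{Im}\operatorname{tr}_{\mathbb C}B)\,\zeta.\tag{3}$$
This is closed, since $\operatorname{tr}_{\mathbb C}B=0$ whenever $\omega\ne0$.

On **19–25**, let $Jv=v'$. Put $Jx=c$, $Ja=b$ on 21 and 22, and $Jx=b$, $Ja=c$ on the others. Then $\mathfrak q$ consists of an abelian plane acting on the line $\mathbb C(v-iv')$ with weight $i\xi$. By (1) and (R1), $\psi=-2\xi$, which is closed.

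On **26**, put $w=e_4+ie_5$ and
$$\mathfrak q=\langle\, e_3-ie_6,\ e_1+w,\ e_2+i\bar w\,\rangle .$$
This space is complementary to $\bar{\mathfrak q}$. The last two generators commute, and they are eigenvectors of the first with eigenvalues $1$ and $-1$. So $\mathfrak q$ is a subalgebra, and $\psi=0$ by (1) and (R1).

### The statement about solvmanifolds

It remains to show that a trivial canonical bundle forces $d\psi=0$. This is due to Andrada and Tolcachier [AT]; here is a short proof.

Let $\sigma\neq0$ be an invariant $(3,0)$-form. For $Y\in\bar{\mathfrak q}$ we have $\iota_Yd\sigma=-\operatorname{tr}(P\operatorname{ad}Y)\sigma$. So (1) gives
$$d\sigma=\tfrac i2\,\psi\wedge\sigma.\tag{4}$$
Suppose $f\sigma$ is a nowhere vanishing holomorphic form on $\Gamma\backslash G$. It is closed, so $df/f+\frac i2\psi$ has type $(1,0)$. The real part of this 1-form is $d\log|f|$, so the form equals $2\partial\log|f|$. Differentiating gives
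$$d\psi=4i\,\partial\bar\partial\log|f|.$$
The right side is negative semidefinite at a maximum of $|f|$ and positive semidefinite at a minimum. The left side is invariant, so it vanishes. This completes the proof of Theorem A. ∎

## 6. Complements

### 6.1. Invariant sections

By (4), an invariant trivializing section exists exactly when $\psi=0$. The following is the list of [FOU], as corrected in [T, Theorem 4.2].

**Theorem B.** *A six-dimensional unimodular solvable non-nilpotent Lie algebra admits a complex structure with $\psi=0$ if and only if it is isomorphic to one of*
$$1,\quad 3\ (\gamma=1),\quad 5\ (\beta=1),\quad 8\ (\beta=1),\quad 9\ (\alpha=\pm1),\quad 10,\quad 17,\quad 18,\quad 26.$$

*Proof.* Let $\psi$ be closed, and follow Sections 3 and 4, which do not change $\psi$. Except for algebra 26, the weights are $0,0,\rho\pm i\mu,-\rho\pm i\nu$ for real forms $\rho,\mu,\nu$. (When $r=1$ these are multiples of $\xi$, and in §4.1 we have $\rho=\nu=0$.) We claim that
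$$\psi=\pm2\mu\pm2\nu\tag{5}$$
for some choice of signs.

We have $\mathfrak q=\mathbb CX\oplus W$ with $W=\mathfrak q\cap\mathfrak n_{\mathbb C}$, and $\psi$ vanishes on $W$ by (1). By (1) and (R1), it suffices to show that $\operatorname{tr}(\operatorname{ad}X|_{\mathfrak q})=i(\pm\mu\pm\nu)(X)$.

If $r=1$, this trace is $\xi(X)$ times the complex trace of $S$ on $(V,J)$, as required. If $r=2$, it is the eigenvalue of $Z$ on the line $\Lambda^2W$. Choose a weight basis $w_1,\bar w_1,w_2,\bar w_2$ of $\mathfrak n_{\mathbb C}$. The decomposable bivectors in $\langle w_1\wedge\bar w_1,\,w_2\wedge\bar w_2\rangle$ define real planes, and $W$ is not real. So $\Lambda^2W$ has a nonzero component along one of the other four basis bivectors. Their eigenvalues are $i(\pm\mu\pm\nu)(X)$, which proves (5).

Thus $\psi=0$ forces $\mu=\pm\nu$. This leaves the stated algebras and 11–16. In case 11, we saw that the two eigenvalues of $S$ on $(V,J)$ have equal imaginary parts. The same holds in cases 12–16. There $N+\kappa B$ is a nonzero multiple of the real nilpotent operator $E$, so $E$ commutes with both $J$ and $S$, which forces $S$ to be scalar on $(V,J)$. Hence $\psi=\pm4\xi\neq0$ in all six cases.

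Conversely, the structures of Section 5 have $\psi=0$ on 1, 9 $(\alpha=-1)$, 10 and 26. On the other stated algebras, take $\xi+i\zeta,\ u_1,\ \bar u_2$ as the $(1,0)$-forms. The structure equations show that their wedge product is closed. For 17 and 18 this uses
$$d\bar u_2=-i\bar u_2\wedge\xi-i\bar u_1\wedge(\xi+i\zeta).$$
So this structure is integrable, and $\psi=0$ by (4). ∎

### 6.2. Every row occurs

As in [FOU] and [T], each row is realized by a solvmanifold with trivial canonical bundle, for suitable values of its parameters. Use the complex structures of Section 5, and let $\Psi:G\to\mathbb R$ be the homomorphism with differential $\psi$. By (4), the form $e^{-i\Psi/2}\sigma$, introduced in [AT], is closed. So it suffices to find a lattice $\Gamma$ with $\Psi(\Gamma)\subset4\pi\mathbb Z$.

**Rows 8, 9 and 12–25.** Take rational parameters, and choose $T>0$ with $e^{TS}=1$. On $\mathfrak n$ we have $e^{T\operatorname{ad}x}=1+TN$, where $N=\operatorname{ad}x-S$ and $N^2=0$. The structure constants of $\mathfrak n$ and the entries of $TN$ become integers after the following rescalings of the basis.

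* In 12–14, scale the second factor of $\mathbb C^2$ by $T$. In 14, also scale $z$ by $T$.
* In 17 and 18, scale $z$ and the two factors by $T$, $T^{1/2}$ and $T^{3/2}$.
* In 23–25, scale $b$ by $1/T$.

Let $\Lambda$ be $12$ times the integer span of this basis. Since $\mathfrak n$ is at most 3-step nilpotent, the Baker–Campbell–Hausdorff formula shows that $\exp\Lambda$ is a lattice in $\exp\mathfrak n$. Take $\Gamma=T\mathbb Z\ltimes\exp\Lambda$.

**Rows 1–7, 10 and 11.** Let $\varepsilon=(3+\sqrt5)/2$, and write $k\mapsto k'$ for Galois conjugation. The lattice
$$L=\{(k+il,\ k'+il'):k,l\in\mathbb Z[\varepsilon]\}\subset\mathbb C^2$$
is preserved by $\operatorname{diag}(\varepsilon,\varepsilon^{-1})$, and $\omega_0(L,L)\subset\sqrt5\,\mathbb Z$. Choose the parameters and $t_1,t_2>0$ so that the entries of $t_1A$ and $t_2B$ lie in $\mathbb Z\log\varepsilon+2\pi i\mathbb Z$, with $t_2=\sqrt5/2$ when $B=0$. This is possible whenever the parameters in imaginary parts are rational and those in real parts lie in $\mathbb Q\,(\log\varepsilon)/\pi$. Then $\exp(t_1x)$, $\exp(t_2z)$ and $\exp L$ generate a lattice $\Gamma$.

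In both constructions $\Psi(\Gamma)\subset4\pi\mathbb Z$, by the formulas for $\psi$ in Section 5.

**Row 26.** Here $\psi=0$. Take the product of the lattices $(\log\varepsilon)\mathbb Z\ltimes\mathbb Z[\varepsilon]$ and $2\pi\mathbb Z\ltimes\mathbb Z^2$ in the two factors.

### 6.3. Sections that cannot be made invariant

In rows 12–16, the first construction also works with $T=\pi$, because $e^{\pi S}$ is $-1$ on $V$ and $1$ on $z$. By (3), $\psi=-4\xi$, so the canonical bundle is still trivial.

**Theorem C.** *Let $\mathfrak g$ be one of 12–16, and let $\Gamma=\pi\mathbb Z\ltimes\Delta$, where $\Delta$ is a lattice in $\exp\mathfrak n$ normalized by $\exp(\pi x)$. Then $\Gamma\backslash G$ is not homotopy equivalent to any six-dimensional complex solvmanifold with an invariant trivializing section.*

For row 16 this strengthens [T, Proposition 4.6], which excludes a biholomorphism. Rows 12–15 were left open in [T, Remark 4.7].

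*Proof.* We use two classical theorems [R, Chs. II–III]. By Mostow's theorem, a lattice in a simply connected solvable group meets the nilradical in a lattice. By Malcev's theorem, simply connected nilpotent groups with isomorphic lattices are isomorphic.

By the first theorem, a nilpotent lattice acts unipotently on $\mathfrak n/[\mathfrak n,\mathfrak n]$, and hence on the whole Lie algebra. Since $e^{\pi\operatorname{ad}x}$ has the eigenvalue $-1$, the group $\Gamma$ is not nilpotent.

For an algebra with $r=1$, replacing $\operatorname{ad}x$ by $\operatorname{ad}x-S$ gives a nilpotent algebra, its *nilshadow*. If $e^{2\pi S}=1$, the two simply connected groups share the closed cocompact subgroup $2\pi\mathbb Z\ltimes\exp\mathfrak n$. So the index-two subgroup $\Gamma_0=2\pi\mathbb Z\ltimes\Delta$ is a lattice in the nilshadow group of $\mathfrak g$.

Suppose that $\Gamma$ is isomorphic to a lattice in a six-dimensional simply connected solvable group $G'$ whose Lie algebra $\mathfrak g'$ admits a complex structure with $\psi=0$. Then $G'$ is not nilpotent. The cocompact subgroup $\Gamma_0$ acts unipotently on $\mathfrak g'$, so all weights of $\mathfrak g'$ are imaginary. By Theorem B, $\mathfrak g'$ is one of
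$$3\ (\alpha=0,\ \gamma=1),\qquad 8\ (\beta=1),\qquad 9\ (\alpha=\pm1),\qquad 17,\qquad 18.$$
In each case $S$ has eigenvalues $0,\pm i$, so unipotence gives $\Gamma_0\subset2\pi\mathbb Z\ltimes\exp\mathfrak n'$. By Malcev's theorem, $\mathfrak g$ and $\mathfrak g'$ have isomorphic nilshadows.

The nilshadows of 3, 8 and 9 have derived algebra of dimension at most $1$, and those of 17 and 18 have centre of dimension $2$. The nilshadows of 12–16 have derived algebra of dimension at least $2$, and centres of dimensions $3,3,1,3,3$ respectively. This is a contradiction. ∎
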